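\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Tval}{\mathit{Tval}}
\newcommand{\Cval}{\mathit{Cval}}
\newcommand{\Pump}{\mathit{Pump}}
\newcommand{\Move}{\mathsf{move}}
\newcommand{\Prod}{\mathsf{prod}}
\newcommand{\PTIME}{\mathbf{P}}
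\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\DP}{\mathbf{DP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}

\title{A Short Proof of the Polynomial Complexity\\ Classification for VASS Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ajdar\'ow and Ku\v{c}era proved that, for each fixed $k\geq 1$, the termination and counter complexities of a VASS game are either $\calO(n^k)$ or $\Omega(n^{k+1})$. They also determined how hard it is to recognize the bounds $\calO(n^k)$, $\Omega(n^k)$ and $\Theta(n^k)$. For $k\geq 3$, these problems are complete for $\coNP$, $\NP$ and $\DP$ on demonic VASS, and for $\PSPACE$ on games. We give a short proof of the whole classification, including the cases $k\leq 2$. It assumes no earlier result about VASS. Strongly connected components are handled by Farkas' lemma and nested Euler cycles, and the general case follows from two recursive equations.
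\end{abstract}

\section{Introduction}
\label{sec-intro}

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of non-negative counters. VASS serve as abstractions of programs with integer variables, and bounds on their computations give bounds on the time and memory used by the programs. Suppose that all counters start at~$n$. The \emph{termination complexity} $\calL(n)$ says how long a computation can last, and the \emph{counter complexity} $\calC[c](n)$ says how large a counter $c$ can become. We consider two ways of resolving choices.
\begin{itemize}
\item In a \emph{demonic VASS}, they are all made by Demon, who wants the complexity to be large.
\item In a \emph{VASS game}, some states belong to Angel, who wants it to be small.
\end{itemize}

\begin{example}
\label{exa-mult}
The demonic VASS of Fig.~\ref{fig-mult} is a standard weak multiplier, also used in~\cite{AK}. Let $x,x',y$ stand for the initial values of these counters. The sum of the first two counters is invariant, and the state changes at most $y$ times. So a computation has at most $y+(y+1)(x+x')$ steps. Starting in $p$ and exhausting each loop before changing the state, Demon adds at least $xy$ to~$z$. Thus $\calL$ and $\calC[z]$ are $\Theta(n^2)$.
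\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\small]
\node[circle,draw] (p) at (0,0) {$p$};
\node[circle,draw] (q) at (3,0) {$q$};
\path[->] (p) edge[bend left=20] node[above] {$-y$} (q)
          (q) edge[bend left=20] node[below] {$-y$} (p)
          (p) edge[loop left] node[left] {$-x,\ +x',\ +z$} (p)
          (q) edge[loop right] node[right] {$+x,\ -x',\ +z$} (q);
\end{tikzpicture}
\caption{A multiplier with inputs $x,y$ and output $z$. Labels list unit changes of counters.}
\label{fig-mult}
\end{figure}

\noindent
\textbf{Existing results.}
For demonic VASS, Br\'azdil et al.~\cite{BCKNVZ} recognize linear termination in polynomial time, and Leroux~\cite{Leroux} separates polynomial from at least exponential complexity. Zuleger~\cite{Zuleger} computes the exact polynomial degree in the strongly connected case. All three algorithms descend from that of Kosaraju and Sullivan~\cite{KS}, which removes transitions by repeated linear programming. For games, Ku\v{c}era, Leroux and Velan~\cite{KLV} show that $\calL\in\calO(n)$ is $\NP$-complete and $\calL\in\calO(n^2)$ is $\PSPACE$-hard. The full classification, Theorems~\ref{thm-demon} and~\ref{thm-games} below, is due to Ajdar\'ow and Ku\v{c}era~\cite{AK}. Later work carries these methods over to probabilistic VASS~\cite{A25,A26}. We know of no other proof of the classification.

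The proof in~\cite{AK} propagates a vector of exponents through the strongly connected components (SCCs). To process one SCC, it attaches a repeated-squaring VASS that produces the initial values, and applies Zuleger's theorem to the result. Counters that become exponential are controlled by Leroux's iteration schemes, and a further construction pumps all counters at once. For games, strategies for both players are built along a \emph{locking decomposition}. The linear cases are taken from~\cite{BCKNVZ,KLV}.
\smallskip

\noindent
\textbf{Our contribution.}
We prove both theorems from textbook facts alone. There are four simplifications.
\begin{itemize}
\item We truncate all degrees at $k+1$. Exponential growth then needs no treatment at all.
\item One direct argument (Proposition~\ref{prop-pump}) analyzes an SCC for arbitrary initial degrees and pumps all counters together. It replaces the theorems of Zuleger and Leroux as well as the constructions built on them. Its upper bound counts transitions and constructs no ranking functions. Its lower bound comes down to the single estimate~\eqref{eq-effect}.
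\item Two equations, \eqref{eq-max} and~\eqref{eq-min}, give the degree of the value of any game. They make the locking decomposition unnecessary, and they also settle the linear cases.
\item One four-line program gives all hardness results except those about linear termination of games. It has a counter for each clause and needs no gadgets that restore their inputs.
\end{itemize}

Several ideas are borrowed. The linear programs in Proposition~\ref{prop-pump} are a variant of Zuleger's, and nested cycles also underlie the lower bounds of~\cite{Zuleger}; what we add is the formulation and its short proof. Propagating exponents, locking transitions and encoding truth values by degrees are ideas of~\cite{AK,KLV}. The splitting of counters in Lemma~\ref{lem-min} is used in~\cite{AK} and goes back to~\cite{BJK}. The reduction in Section~\ref{sec-linear} is that of Chatterjee et al.~\cite{CDHR} for energy games.

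\section{Preliminaries}
\label{sec-prelim}

We write $\N_\infty=\N\cup\{\infty\}$ and $\vec n=(n,\ldots,n)$. Vectors are compared componentwise, and counters are identified with their indices.

\begin{definition}
A \emph{VASS game} $\A$ with $d$ counters consists of a finite non-empty set $Q$ of states, each of them \emph{angelic} or \emph{demonic}, and a finite set $T\subseteq Q\times\Z^d\times Q$ of transitions, at least one leaving every state. The \emph{update} of $t=(p,\bu,q)$ is $\bu_t=\bu$. A \emph{demonic VASS} is a game without angelic states.
\end{definition}

A \emph{configuration} $p\bx$ consists of a state and a vector of non-negative counter values. It is convenient to allow the value $\infty$, which updates leave unchanged. A \emph{computation} is a sequence of configurations, each obtained from the previous one by a transition. The \emph{effect} of a path is the sum of its updates. A \emph{cycle} is a closed path, not necessarily simple.
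\smallskip

\noindent
\textbf{Termination and counter complexity.}
In a play, the owner of the current state picks an outgoing transition. The play ends if the update would make a counter negative; otherwise the transition is performed. Let $\Cval[c](p\bx)$ be the supremum of the $r\in\N$ such that Demon can force $c$ to reach at least $r$ from $p\bx$. Define $\Tval(p\bx)$ in the same way for the number of steps. Reachability games are determined, so Angel can prevent these values from being exceeded. Both values are monotone in $\bx$, since Demon can ignore a surplus. We put
\[
\calL(n)=\max_{p\in Q}\Tval(p\vec n),\qquad \calC[c](n)=\max_{p\in Q}\Cval[c](p\vec n).
\]
Both functions are always $\Omega(n)$. A fresh \emph{step counter}, incremented by every transition, has complexity $n+\calL(n)\in\Theta(\calL(n))$. So every dichotomy or algorithm for $\calC[c]$ applies to $\calL$ as well.
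\smallskip

\noindent
\textbf{Degrees.}
Fix $k\geq1$ and put $K=k+1$. A function $f:\N\to\N_\infty$ has \emph{degree} $j\in\{1,\ldots,K\}$ if $\min(f(n),n^K)\in\Theta(n^j)$. This means $f\in\Theta(n^j)$ when $j<K$, and only $f\in\Omega(n^K)$ when $j=K$. Degrees commute with finite maxima and minima. A sequence of vectors $(\bx_n)$ has degree $\bv\in\{1,\ldots,K\}^d$ if $n\mapsto\bx_n(i)$ has degree $\bv(i)$ for every~$i$. Statements about such sequences are meant for all large~$n$. Hidden constants may depend on the game, on $K$ and on the sequence, but not on $n$ or on the computation.
\smallskip

\noindent
\textbf{Standard tools.}
The problems \textsc{Sat}, \textsc{Sat-Unsat} and \textsc{Qbf} for formulae in CNF are complete for $\NP$, $\DP$ and $\PSPACE$, respectively~\cite{Papadimitriou}. Here $\DP$ is the class of intersections of an $\NP$ language with a $\coNP$ language, and \textsc{Sat-Unsat} asks whether $\varphi$ is satisfiable and $\psi$ is not. We also use Euler's theorem on balanced directed graphs, polynomial-time linear programming, and Farkas' lemma~\cite{Schrijver}. The last says that a linear function that is non-negative on a rational cone $Y=\{\by\mid g_1(\by)\geq0,\ldots,g_r(\by)\geq0\}$ is a non-negative combination of the linear functions~$g_s$. Applied to $-f$, it shows that for every linear $f$ vanishing on $Y$ there is a constant $\lambda$ such that, for all $\bz$ and all $E\geq0$,
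\begin{equation}
\label{eq-farkas}
g_1(\bz),\ldots,g_r(\bz)\geq -E\quad\Longrightarrow\quad f(\bz)\leq\lambda E .
\end{equation}

\section{Demonic VASS}
\label{sec-demonic}

In the tables of Theorems~\ref{thm-demon} and~\ref{thm-games}, the entry $\PTIME$ means membership and every other entry means completeness. Hardness is proved for updates in $\{-1,0,1\}^d$, and membership for updates written in binary.

\begin{theorem}[\cite{AK}]
\label{thm-demon}
Fix $k\geq1$. In a demonic VASS, each of $\calL$ and $\calC[c]$ belongs to $\calO(n^k)$ or to $\Omega(n^{k+1})$. Deciding the bounds of degree $k$ has the following complexity.
\[
\begin{array}{l|ccc}
 & \calO(n^k) & \Omega(n^k) & \Theta(n^k)\\ \hline
\calL \text{ for } k=1 & \PTIME & \PTIME & \PTIME\\
\calL \text{ for } k=2,\ \ \calC[c] \text{ for } k=1 & \coNP & \PTIME & \coNP\\
\calL \text{ for } k\geq3,\ \ \calC[c] \text{ for } k\geq2 & \coNP & \NP & \DP
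\end{array}
\]
\end{theorem}

\subsection{Lower bounds}
\label{sec-lower}

We use two demonic gadgets. They are put in sequence by adding a transition with zero update from every state of a gadget to the first state of whatever follows.
\begin{itemize}
\item $\Move(X,Z)$ is a single state with a loop that decrements all counters in $X$ and increments all counters in~$Z$.
\item $\Prod(x_1,\ldots,x_r)$ is a sequence of $r-1$ multipliers from Example~\ref{exa-mult}, each with fresh counters $x',z$. The first multiplies $x_1$ by $x_2$, and each later one multiplies the previous output by the next input. For $r=1$, the gadget is empty and its output is~$x_1$.
\end{itemize}
By Example~\ref{exa-mult}, Demon can make the output of $\Prod$ at least the product of its inputs. Conversely, if each $x_j$ starts at $\calO(n^{e_j})$ with $e_j\geq1$, and the fresh counters start at $n$, then the output and the number of steps are $\calO(n^{e_1+\cdots+e_r})$. We allow quantifiers in the next lemma so that it also serves for games.

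\begin{lemma}
\label{lem-hard}
Fix integers $h\geq2$ and $b\geq a\geq1$. Given a closed prenex Boolean formula $\Phi$ with a CNF matrix, one can construct in polynomial time a game $\A(\Phi;h,a,b)$ with a counter $c$ such that
\[
\calC[c]\in\Theta(n^e),\qquad \calL\in\Theta(n^{\max(h,e)}),\qquad\text{where }
e=\begin{cases} b+a(h-1) & \text{if $\Phi$ is true,}\\ b & \text{if $\Phi$ is false.}\end{cases}
\]
If all quantifiers of $\Phi$ are existential, the game is a demonic VASS.
\end{lemma}

\begin{proof}
Take a set $Z$ of counters, one for each clause, and let $Z_\ell\subseteq Z$ correspond to the clauses containing the literal~$\ell$. The game is the following program, where $f$ and $c$ name the outputs of the two products.
\begin{quote}
\begin{tabular}{@{}rl}
1 & $f:=\Prod(g_1,\ldots,g_h)$\\
2 & \textbf{foreach} variable $X$, in the order of quantification:\\
  & \qquad\textbf{choose} $\Move(\{f\},Z_X)$ \textbf{or} $\Move(\{f\},Z_{\neg X})$\\
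3 & $\Move(Z,\{s_1,\ldots,s_a\})$\\
4 & $c:=\Prod(s_1,\ldots,s_b)$
\end{tabular}
\end{quote}
Line~2 is unrolled. Each \textbf{choose} is a state with two outgoing transitions with zero update, and it is angelic exactly when $X$ is universal.

In every play, $f$ is $\calO(n^h)$. Hence lines 1--3 take $\calO(n^h)$ steps and leave $s_1,\ldots,s_a$ in $\calO(n^h)$, while $s_{a+1},\ldots,s_b$ stay at~$n$. If $\Phi$ is false, Angel can ensure that some clause counter is never incremented, and then all $s_j$ are at most $2n$ on entering line~4. If the play starts after line~1, then $f\leq n$ and all $s_j$ are $\calO(n)$ whatever the choices. So Angel can always keep both $c$ and the duration of line~4 in $\calO(n^e)$.

Starting at line~1, Demon makes $f\geq n^h$ and spends $\lfloor n^h/r\rfloor$ of it on each of the $r$ variables. If $\Phi$ is true, he can thus raise all clause counters, and then $s_1,\ldots,s_a$, to $\Omega(n^h)$. In any case, all $s_j$ are at least $n$ on entering line~4. So he can make $c\in\Omega(n^e)$. Reaching these values of $f$ and $c$ takes $\Omega(n^{\max(h,e)})$ steps.
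\end{proof}

Read a propositional formula $\varphi$ as existentially quantified. In $\A(\varphi;2,1,k)$, the exponent of $\calC[c]$ is $k+1$ if $\varphi$ is satisfiable and $k$ otherwise. For $k\geq2$, the same holds for~$\calL$. So the bounds $\calO(n^k)$ and $\Theta(n^k)$ are $\coNP$-hard to decide, and $\Omega(n^{k+1})$ is $\NP$-hard. This covers all $\NP$ and $\coNP$ entries of the table.

For the $\DP$ entries, let $k\geq2$. Take the disjoint union of the following two VASS and identify their counters~$c$.
\begin{itemize}
\item $\A(\varphi;2,1,k-1)$. Here $e=k$ if $\varphi$ is satisfiable, and $e=k-1$ otherwise.
\item $\A(\psi;2,2,k-1)$ if $k\geq3$, or $\A(\psi;3,1,1)$ if $k=2$. Here $e=k+1$ if $\psi$ is satisfiable, and $e=k-1$ otherwise.
\end{itemize}
The exponent of $\calC[c]$ in the union is the larger of the two. It equals $k$ exactly when $\varphi$ is satisfiable and $\psi$ is not. For $k\geq3$, both parts have $h=2\leq e$, so $\calL$ has the same exponent.

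\subsection{Upper bounds}
\label{sec-upper}

\noindent
\textbf{Intuition.}
Suppose that a counter is $\calO(n^a)$ and a part $B$ of the VASS is entered $\calO(n^{j-1})$ times. Then all visits to $B$ together decrease the counter by only $\calO(n^{j+a-1})$. So a combination of cycles that is to be repeated $n^{j+a}$ times must not decrease this counter within~$B$. These linear conditions turn out to be sufficient as well. We impose them in rounds, where round $l$ finds the transitions that can be used $\Omega(n^l)$ times.

\begin{proposition}
\label{prop-pump}
Let $S$ be a strongly connected demonic VASS, or a single state without transitions, and let $\bv\in\{1,\ldots,K\}^d$. One can compute in polynomial time a vector $\bw=\Pump_S(\bv)\in\{1,\ldots,K\}^d$ such that, for all states $p,q$ and all sequences $(\bx_n)$ of degree~$\bv$:
\begin{enumerate}
\item[(a)] in all computations from $p\bx_n$, every counter $i$ with $\bw(i)<K$ is $\calO(n^{\bw(i)})$;
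\item[(b)] some computation from $p\bx_n$ ends in $q$ with every counter $i$ in $\Omega(n^{\bw(i)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the set of transitions of $S$. If it is empty, take $\bw=\bv$. Otherwise, for $\by\in\Q^T$ and $B\subseteq T$, put
\[
\Delta_i(\by,B)=\sum_{t\in B}\by(t)\,\bu_t(i),\qquad \Delta_i(\by)=\Delta_i(\by,T).
\]
A \emph{circulation} is a vector $\by\geq\vec0$ whose inflow equals its outflow at every state. Its support splits into strongly connected sets of transitions that share no states. We call them \emph{blocks}. If $\by$ is integral, each block $B$ has an \emph{Euler cycle}, which stays in $B$ and uses every $t\in B$ exactly $\by(t)$ times.

\medskip\noindent
\emph{The algorithm.}
Round~1 sets $\bw:=\bv$ and picks an integral circulation $\by_1$ with support $T_1=T$, which exists because every transition lies on a cycle. For $l=2,\ldots,K$, round $l$ does the following.
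\begin{enumerate}
\item Let $Y_l$ be the cone of circulations $\by$ that vanish outside $T_{l-1}$ and satisfy
\begin{equation}
\label{eq-cone}
\Delta_i(\by,B)\geq0\qquad\text{whenever $B$ is a block of $T_j$ and } j+\bw(i)\leq l .
\end{equation}
\item Call a counter $i$ \emph{active} if $\bw(i)=l-1$. The functions $\by(t)$ for $t\in T$, and $\Delta_i(\by)$ for active $i$, are non-negative on $Y_l$ (take $j=1$). Pick an integral $\by_l\in Y_l$ at which each of them is positive, unless it vanishes on all of~$Y_l$. Let $T_l$ be the support of~$\by_l$.
\item Set $\bw(i):=l$ for every active $i$ with $\Delta_i(\by_l)>0$.
\end{enumerate}
To find $\by_l$, try to solve $\by\in Y_l$, $f(\by)\geq1$ for each function $f$ of step~2, add up the solutions found, and clear denominators. This takes polynomial time. The output is the final~$\bw$.

\medskip\noindent
\emph{Proof of (a).}
We show by induction on $l$ that the following holds after round~$l$.
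\begin{quote}
$(U_l)$\quad In all computations from $p\bx_n$, the transitions outside $T_l$ occur $\calO(n^{l-1})$ times, and every counter $i$ with $\bw(i)<l$ is $\calO(n^{\bw(i)})$.
\end{quote}
Statement $(U_1)$ is vacuous, and $(U_K)$ gives~(a). Let $l\geq2$, and let $\bw$ be the vector at the start of round~$l$. Take a finite computation from $p\bx_n$, and let $\bz(t)$ count the occurrences of $t$ in it. We claim that $\bz$ satisfies all constraints of $Y_l$ up to an error of $\calO(n^{l-1})$.

We have $\bz\geq\vec0$, inflow and outflow differ by at most one, and $\bz$ is $\calO(n^{l-2})$ outside $T_{l-1}$. Consider a constraint~\eqref{eq-cone}. If $j=1$, then $B=T$ and $\Delta_i(\bz)\geq-\bx_n(i)$. This suffices because $\bv(i)\leq\bw(i)\leq l-1<K$. If $j\geq2$, then $\bw(i)<l-1$, so counter $i$ is $\calO(n^{\bw(i)})$ by $(U_{l-1})$. A computation can leave the block $B$ only by a transition outside~$T_j$. By $(U_j)$, it therefore has $\calO(n^{j-1})$ maximal segments inside $B$, and each changes counter $i$ by $\calO(n^{\bw(i)})$. Thus $|\Delta_i(\bz,B)|$ is $\calO(n^{j-1+\bw(i)})\subseteq\calO(n^{l-1})$, which proves the claim.

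By~\eqref{eq-farkas}, every linear function vanishing on $Y_l$ is at most $\calO(n^{l-1})$ at~$\bz$. By the choice of $\by_l$, this bounds $\bz(t)$ for all $t\notin T_l$. It also bounds $\Delta_i(\bz)$, and hence the final value $\bx_n(i)+\Delta_i(\bz)$, for every active counter $i$ not raised in step~3. The counters with $\bw(i)<l-1$ are covered by $(U_{l-1})$. This proves $(U_l)$.

\medskip\noindent
\emph{Proof of (b).}
Moving between two states changes the counters by $\calO(1)$, so we may disregard the states in which computations start and end. We show that (b) holds for the current $\bw$ after every round. This is trivial for round~1. Let $l\geq2$, and let $\bw$ again be the vector at the start of round~$l$.

Let $m\geq1$ be a parameter. For $j=l,l-1,\ldots,1$ and every block $B$ of $T_j$, define a cycle $\gamma_{j,B}$ as follows. Take a fixed Euler cycle of $\by_j$ on~$B$. If $j<l$, then for each block $B'\subseteq B$ of $T_{j+1}$, insert the $m$-fold repetition $\gamma_{j+1,B'}^{\,m}$ at one visit to its initial state. By induction, $\gamma_{j,B}$ uses each $t\in B$ exactly $\sum_{h=j}^l m^{h-j}\by_h(t)$ times. Its effect on counter $i$ is therefore
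\begin{equation}
\label{eq-effect}
\sum_{h=j}^{l} m^{h-j}\,\Delta_i(\by_h,B)\ \geq\ -\calO(m^{\bw(i)-1}).
\end{equation}
Indeed, the terms with $h-j\geq\bw(i)$ are non-negative by the constraints~\eqref{eq-cone} of round $h$, when $\bw(i)$ was no larger than it is now.

A prefix of $\gamma_{j,B}^{\,m}$ consists of at most $m$ copies of $\gamma_{j,B}$, a bounded number of single transitions, and a bounded number of prefixes of paths $\gamma_{j+1,B'}^{\,m}$. By~\eqref{eq-effect} and downward induction on $j$, every such prefix decreases counter $i$ by at most $\calO(m^{\bw(i)})$.

Now use the induction hypothesis to bring every counter $i$ to $\Omega(n^{\bw(i)})$, and then follow $\gamma_{1,T}^{\,m}$ with $m=\lfloor\varepsilon n\rfloor$. For a small enough constant $\varepsilon>0$, no counter ever loses more than half of its value, so this is a computation. The effect of $\gamma_{1,T}^{\,m}$ on counter $i$ is $\sum_{h=1}^l m^h\Delta_i(\by_h)$. This is $\Omega(n^l)$ whenever $\Delta_i(\by_l)>0$, as step~3 requires.
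\end{proof}

For illustration, run the algorithm on Example~\ref{exa-mult} with $\bv=\vec1$ and $K=3$. In round~2, the constraint for $y$ removes the two transitions between $p$ and $q$, and $\bw(z)$ is raised to~$2$. The two loops are now separate blocks, and the constraints for $x$ and $x'$ remove them in round~3.

We next pass from one SCC to the whole system, in a form that also applies to games. Fix a counter~$c$. Write $\deg_\A(p,\bv)=j$ if the function $n\mapsto\Cval[c](p\bx_n)$ has degree $j$ for \emph{every} sequence $(\bx_n)$ of degree~$\bv$. That such a $j$ exists is part of what we must prove.

\begin{lemma}
\label{lem-max}
Let $p$ be a demonic state of a game $\A$, and let $S$ be its SCC in the subgraph induced by the demonic states. Let $R$ be the set of states outside $S$ that are targets of transitions from $S$, and let $\bw=\Pump_S(\bv)$. If $\deg_\A(q,\bw)$ exists for all $q\in R$, then $\deg_\A(p,\bv)$ exists and
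\begin{equation}
\label{eq-max}
\deg_\A(p,\bv)=\max\bigl(\{\bw(c)\}\cup\{\deg_\A(q,\bw)\mid q\in R\}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\bx_n)$ have degree $\bv$. By Proposition~\ref{prop-pump}, Demon can go from $p\bx_n$ to any state of $S$ with counter vectors of degree~$\bw$. One more step takes him to any $q\in R$ and preserves this degree. This gives the lower bound.

Let $\bz_n\in\N_\infty^d$ be the componentwise supremum of the counter vectors occurring in computations from $p\bx_n$, up to and including the first step out of~$S$. By Proposition~\ref{prop-pump}, $(\bz_n)$ has degree~$\bw$. To force $c$ above $\bz_n(c)$, Demon must move to some $q\in R$ and force it from there. By monotonicity,
\[
\Cval[c](p\bx_n)\leq\max\bigl(\{\bz_n(c)\}\cup\{\Cval[c](q\bz_n)\mid q\in R\}\bigr),
\]
which is the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-demon}]
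Hardness was shown in Section~\ref{sec-lower}. By Lemma~\ref{lem-max} and induction over the acyclic graph of SCCs, all degrees $\deg_\A(p,\bv)$ exist. So $\calC[c]$ has degree $\max_p\deg_\A(p,\vec1)$. It is $\calO(n^k)$ if this degree is at most $k$, and $\Omega(n^{k+1})$ otherwise.

To certify that the degree is at least $j$, guess $p$ and one branch of the recursion~\eqref{eq-max}. Checking the branch takes at most $|Q|$ evaluations of $\Pump$. With $j=k$ and $j=k+1$, this puts the problems for $\Omega(n^k)$, $\calO(n^k)$ and $\Theta(n^k)$ in $\NP$, $\coNP$ and $\DP$, respectively.

For the remaining entries, add a step counter $c$ and take $K=2$. Then $\calL\in\calO(n)$ if and only if $\Pump_S(\vec1)=\vec1$ for every SCC~$S$. Indeed, if this condition holds, then~\eqref{eq-max} gives degree~$1$ in every state. If it fails, some counter reaches $\Omega(n^2)$, which takes $\Omega(n^2)$ steps. Hence $\calL\in\calO(n)$ and its complement $\calL\in\Omega(n^2)$ are decidable in polynomial time. The bound $\Omega(n)$ always holds. The $\Theta$ entries in the first two rows follow by conjunction.
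\end{proof}

\section{VASS Games}
\label{sec-games}

\begin{theorem}[\cite{AK}]
\label{thm-games}
Fix $k\geq1$. In a VASS game, each of $\calL$ and $\calC[c]$ belongs to $\calO(n^k)$ or to $\Omega(n^{k+1})$. Deciding the bounds of degree $k$ has the following complexity.
\[
\begin{array}{l|ccc}
 & \calO(n^k) & \Omega(n^k) & \Theta(n^k)\\ \hline
\calL \text{ for } k=1 & \NP & \PTIME & \NP\\
\calL \text{ for } k=2,\ \ \calC[c] \text{ for } k=1 & \PSPACE & \coNP \text{ for } \calL,\ \ \PTIME \text{ for } \calC[c] & \PSPACE\\
\calL \text{ for } k\geq3,\ \ \calC[c] \text{ for } k\geq2 & \PSPACE & \PSPACE & \PSPACE
\end{array}
\]
\end{theorem}

All $\PSPACE$ lower bounds come from the games $\A(\Phi;2,1,k)$ of Lemma~\ref{lem-hard}. There the exponent of $\calC[c]$, and for $k\geq2$ also that of $\calL$, is $k+1$ if $\Phi$ is true and $k$ otherwise. For the upper bounds, we need a counterpart of~\eqref{eq-max} for angelic states.

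\subsection{Locking one state}

Let $t$ be a transition leaving an angelic state $p$. \emph{Locking} $p$ to $t$ means deleting the other transitions leaving $p$ and making $p$ demonic. We denote the resulting game by~$\A_t$.

\begin{lemma}
\label{lem-min}
Let $p$ be angelic, and let $t$ range over the transitions leaving $p$. If all $\deg_{\A_t}(p,\bv)$ exist, then $\deg_\A(p,\bv)$ exists and
\begin{equation}
\label{eq-min}
\deg_\A(p,\bv)=\min_t\,\deg_{\A_t}(p,\bv).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the number of transitions leaving $p$. Dividing a sequence by $m$ and rounding down preserves its degree. So it suffices to show that, for every $\bx$,
\[
\min_t\,\Cval_{\A_t}[c](p\lfloor\bx/m\rfloor)\ \leq\ \Cval_\A[c](p\bx)\ \leq\ \min_t\,\Cval_{\A_t}[c](p\bx).
\]
The second inequality holds because locking only restricts Angel.

For the first, suppose that in every $\A_t$ Demon has a strategy forcing $c\geq r$ from $p\lfloor\bx/m\rfloor$. In $\A$, he maintains $m$ virtual plays, one for each of these strategies. When Angel picks $t$ in $p$, he resumes the virtual play in~$\A_t$. Until the next visit to $p$, every move is made both in this play and in the real one, and Demon chooses as his strategy in $\A_t$ dictates. The other virtual plays wait in~$p$.

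The real counter vector is always at least the sum of the virtual ones. As long as no virtual play has reached $c\geq r$, none of them can end, and so the real play does not end either. This cannot go on forever, since some virtual play would then be infinite without reaching $c\geq r$. Hence $c\geq r$ is reached in a virtual play, and therefore in the real one.
\end{proof}

\subsection{Upper bounds}

Evaluate $\deg_\A(p,\bv)$ recursively, by~\eqref{eq-max} if $p$ is demonic and by~\eqref{eq-min} if it is angelic. Each use of~\eqref{eq-min} reduces the number of angelic states. Consecutive uses of~\eqref{eq-max} descend through the SCCs of the same demonic subgraph, so at most $|Q|$ of them occur in a row. The recursion thus has depth at most $(|Q|+1)^2$.

By induction along the recursion, all degrees exist. So $\calC[c]$ has degree $\max_p\deg_\A(p,\vec1)$, which gives the dichotomy of Theorem~\ref{thm-games}. Each call stores a subgame, a state and a vector in $\{1,\ldots,K\}^d$, so a depth-first evaluation computes the degree in polynomial space. This proves all $\PSPACE$ entries. The $\PTIME$ entries concern the bound $\Omega(n)$, which always holds.

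\subsection{Linear termination}
\label{sec-linear}

The three remaining entries concern $\calL\in\calO(n)$, the equivalent statement $\calL\in\Theta(n)$, and its complement $\calL\in\Omega(n^2)$. So the following result of~\cite{KLV} completes the proof of Theorem~\ref{thm-games}.

\begin{lemma}
A game has $\calL\in\calO(n)$ if and only if all its angelic states can be locked so that the resulting demonic VASS has $\calL\in\calO(n)$. Deciding this is $\NP$-complete.
\end{lemma}

\begin{proof}
Locking cannot decrease $\calL$, which gives one direction. Conversely, let $\calL_\A\in\calO(n)$ and let $p$ be angelic. By~\eqref{eq-min} for a step counter, some $t$ leaving $p$ has $\deg_{\A_t}(p,\vec1)=1$. Starting from any $q\vec n$ in $\A_t$, let Angel play optimally for $\A$ until the play ends or reaches~$p$. This takes $\calO(n)$ steps, so the counters are still $\calO(n)$. From $p$, she can then end the play in $\calO(n)$ further steps. Thus $\calL_{\A_t}\in\calO(n)$, and we repeat the argument until no angelic state is left. Guessing the locked transitions and running the polynomial-time test of Theorem~\ref{thm-demon} puts the problem in~$\NP$.

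For hardness, we use the game of~\cite{CDHR}. Given a CNF formula $\varphi$ with non-empty clauses, take a counter for each literal. From a central state, Demon moves to a clause with zero update. Angel then returns to the central state by choosing a literal of that clause, which decrements this literal and increments its negation. If $\varphi$ has a satisfying assignment, Angel always chooses true literals. The sum of their counters drops by one with each choice, so $\calL\in\calO(n)$. If $\varphi$ is unsatisfiable, every way of locking selects complementary literals in some two clauses. Demon can alternate between these clauses forever, so $\calL\notin\calO(n)$ by the first part.
\end{proof}

\section{Conclusions, future work}

The classification for demonic VASS and VASS games rests on one family of linear constraints~\eqref{eq-cone} and the two equations \eqref{eq-max} and~\eqref{eq-min}. Besides the two classification theorems, \cite{AK} contains a gap between polynomial and exponential growth, and polynomial-time algorithms for subclasses with $k$ written in binary. The classification does not depend on those results, and we have not reproved them. It would be interesting to know whether the argument of Proposition~\ref{prop-pump} can also shorten the analysis of probabilistic VASS in~\cite{A25,A26}.

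\end{document}
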